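# Capacity of the Phase Noise Impaired Massive MIMO Uplink to Within a Constant Gap per User

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uplink from $K$ single-antenna users to a base station with $M$ antennas is studied under Wiener phase noise at both ends. The antennas are driven by $L$ oscillators, which covers a common oscillator, one oscillator per antenna, and hybrid topologies. For Rayleigh channels with long coherence time, known or unknown at the receiver, and $2M-L\ge 2K$, the capacity region is shown to lie within a constant per user of an explicit polytope. The constant does not depend on $K$, $M$, $L$, the signal-to-noise ratio (SNR) or the phase noise variances. This determines, up to that constant, when separate oscillators are better than a common one. They improve only a single real dimension, shared by all users, and they lose array gain when the SNR per oscillator is small. Further, a hybrid topology can exceed both extremes by an unbounded margin and come within a constant of a base station without phase noise.

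## I. Introduction

Massive multiple-input multiple-output (MIMO) systems obtain their gains by combining the signals of many base station (BS) antennas coherently [2]. Every antenna needs a carrier reference, and every practical oscillator drifts in phase. The designer may distribute one oscillator to the whole array (*synchronous* operation) or give each antenna its own (*non-synchronous* operation). In the first case the phase error is easy to track but cannot be averaged out. In the second case it can be averaged out, but each phase must be tracked from a weak signal.

The capacity of phase noise channels has mainly been studied at high SNR with a fixed array. The single-antenna expansion is due to Lapidoth [3], and it was extended to MIMO links with a common oscillator in [4]. For a single-antenna user, Khanzadi, Durisi and Eriksson [5] showed that separate oscillators increase the constant term of the uplink expansion. They also anticipated that a large array would need a very high SNR to realize this gain. Yang and Shamai [6] bounded the multiplexing gain of MIMO links with separate oscillators. Barletta and Rini [7] let the phase noise variance scale with the SNR in a single-antenna link. In the opposite limit, Yang and Combes [8] obtained the capacity for $M\to\infty$ with a fixed input dimension and a fixed per-antenna channel law. Their examples include memoryless uniform phases.

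For the multiuser uplink with Wiener phase noise, the comparison of the two operations has relied on particular receivers. Achievable rates for linear processing favor separate oscillators [9], [10]. These rates allow the transmit power to fall as $1/\sqrt M$ [9] and the phase noise variance of separate oscillators to grow as $\log M$ [10]. Iterative receivers for groups of antennas that share an oscillator are studied in [11]. Pitarokoilis, Björnson and Larsson [1] pointed out that capacity bounds had not settled the comparison. They therefore turned to optimal detection, and showed for one user that separate oscillators lower the error floor as $M$ grows.

In this paper we carry out the comparison in terms of capacity. We determine the capacity region to within a universal constant per user, for all SNRs, all phase noise variances and any number of oscillators. The expansions in [3]–[5], [8] are finer in their own limits, since they identify or bound the constant term. However, they do not cover the regimes in which $M$, $K$, the SNR and the oscillator quality vary together, and the ranking of the two operations changes in these regimes. To our knowledge, no characterization that is uniform in these parameters was previously available, even for one user.

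The main difficulty is the converse. The usual device of revealing the oscillator phases to the receiver removes the loss that has to be proved. Instead, we transport one output distribution to another along a velocity field that is proportional to the receiver's own estimate of the phase. The field is small exactly when the oscillators cannot be tracked. We combine this with the covering method for mutual information [12], a known relation between transport cost and divergence under Gaussian smoothing [13], [14], and the comparison with erasure channels in [15].

## II. System Model

### A. Oscillator Topologies

The $M$ antennas form $L$ groups of $N=M/L$ antennas, and each group has its own free-running oscillator. At channel use $t=1,\dots,n$, group $l$ receives

$$
y_{l,t}=\sqrt\rho\,e^{j\theta_{l,t}}H_lu_t+w_{l,t},\qquad u_{k,t}=e^{j\phi_{k,t}}x_{k,t},\tag{1}
$$

where $u_t=(u_{1,t},\dots,u_{K,t})^T$ and the noise vectors $w_{l,t}\sim\mathcal{CN}(0,I_N)$ are independent. The matrices $H_l\in\mathbb C^{N\times K}$ have i.i.d. $\mathcal{CN}(0,1)$ entries and are constant over the block. User $k$ obeys $\sum_t\mathbb E|x_{k,t}|^2\le n$.

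The phases $\theta_l$ and $\phi_k$ are independent Wiener processes with uniform initial values. Their Gaussian increments have variance $\sigma^2>0$ at the BS and $\sigma_u^2\ge0$ at the users. The synchronous (S) operation is $L=1$, and the non-synchronous (NS) operation is $L=M$.

### B. Channel Knowledge and Capacity Region

Blocks are independent. The users know only the statistics, and there is no feedback. The BS does not know the phases. It either knows $H=(H_1,\dots,H_L)$ (*known channel*) or does not (*unknown channel*).

Capital letters $X,U,Y,\Theta,\Phi$ denote whole blocks. For the known channel, the capacity region $\mathcal C_n$ is the closure of the rate vectors that satisfy

$$
\sum_{k\in\mathcal A}R_k\le\frac1nI(X_{\mathcal A};Y\mid X_{\mathcal A^c},H)\quad\text{for all }\mathcal A\subseteq\{1,\dots,K\}\tag{2}
$$

for some independent inputs, with time sharing allowed [19]. For the unknown channel, $H$ is removed from the conditioning.

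Logarithms are natural, $\mathbb H$ denotes entropy and $h$ denotes differential entropy. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ are also absolute.

## III. The Capacity Region

Define

$$
\gamma=KN\rho,\qquad \tau=\frac1{e^{\sigma^2}-1},\qquad \tau_u=\frac1{\sigma_u^2},\qquad \eta=\min\{1,\gamma(1+\tau)\}.
$$

Here $\gamma$ is the SNR collected by one BS oscillator in one channel use, and $1+\tau$ is roughly the number of channel uses over which that oscillator stays coherent. The two effective SNRs are

$$
S=M\rho\,\eta,\qquad S_c=L\min\{\tau,\gamma,\gamma^2\tau\}.\tag{3}
$$

The first governs the amplitudes and relative phases of the users, and the second governs their common phase. Let

$$
\begin{aligned}
f&=\tfrac12\log(1+S)+\tfrac12\log\big(1+\min\{S,\tau_u\}\big),\\
f_0&=\tfrac12\log(1+S)+\tfrac12\log\big(1+\min\{S,S_c,\tau_u\}\big),\\
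\mathcal R&=\Big\{R\in\mathbb R_+^K:\ R_k\le f\text{ for all }k,\quad \sum_kR_k\le(K-1)f+f_0\Big\}.
\end{aligned}
$$

We write $(R-c_0)^+$ for the vector with entries $\max\{R_k-c_0,0\}$.

**Theorem 1.** *There is an absolute constant $c_0$ such that the following holds for all $K,M,L,\rho,\sigma^2,\sigma_u^2$, and for both the known and the unknown channel.*

*(a) For every $n$, if $R\in\mathcal C_n$ then $(R-c_0)^+\in\mathcal R$.*

*(b) Suppose that $2M-L\ge2K$. There is an $n_0$, depending on the parameters, such that for $n\ge n_0$, if $R\in\mathcal R$ then $(R-c_0)^+\in\mathcal C_n$.*

*In particular, under the conditions of (b), the sum capacity is $(K-1)f+f_0+O(K)$.*

**Remark 1.** The condition in (b) holds for every topology when $M\ge2K$. Up to the BS phases, one output has $2M-L$ real dimensions, while $u_t$ has $2K-1$ real dimensions up to its common phase. The condition exceeds this count by one. The same count appears in the multiplexing gains of [6].

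The proof rests on two propositions. Put

$$
Q=\sqrt{1+S},\qquad Q_c=\sqrt{1+S_c},\qquad G=1+\sqrt{2\pi}/\sigma_u .
$$

Since $S_c\le L\gamma\eta=KS$, we have $Q_c\le\sqrt K\,Q$, and hence

$$
f=\log Q+\log\min\{Q,G\}+O(1),\qquad f_0=\log Q+\log\min\{Q_c,G\}+O(K).\tag{4}
$$

Let $a=e^{-\sigma^2}$ and $\kappa_{ts}=a^{\max\{|t-s|-1,0\}}$. Since $1/(1-a)=1+\tau$, we have $\sum_s\kappa_{ts}\le3(1+\tau)$. Let $P_u$ be the law of $(H,Y)$ given $U=u$.

**Proposition 1.** *Let $m_t\ge1$ and*

$$
\mu_t\ge m_t+\frac1{1+\tau}\sum_s\kappa_{ts}m_s.\tag{5}
$$

*If $\|u_t\|^2\le Km_t$ and $\|\hat u_t\|^2\le Km_t$ for all $t$, then for all real $\alpha_1,\dots,\alpha_n$,*

$$
D(P_u\|P_{\hat u})\le C\sum_t\Big(S\mu_t\|u_t-e^{j\alpha_t}\hat u_t\|^2+S_c\mu_t^2\alpha_t^2\Big).\tag{6}
$$

*Proof:* See Appendix A. ∎

**Proposition 2.** *Let $2M-L\ge2K$, and let the $u_{k,t}$ be i.i.d. and uniform on the annulus $\{\frac12\le|z|^2\le1\}$. Then*

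$$
\liminf_{n\to\infty}\frac1nI(U;Y\mid H)\ge(2K-1)\log Q+\log Q_c-CK .
$$

*Proof:* See Appendix B. ∎

### A. Proof of the Outer Bound

It suffices to treat the known channel. We allow any joint input distribution that meets the power constraints, which also accounts for time sharing. The following lemma handles the phase noise of the users.

**Lemma 1.** *Let $Z$ and $\xi_1,\dots,\xi_n$ be functions of $X$ and of the phases of the users other than $k$. Let $\hat\chi_t$ be the rounding of $\phi_{k,t}+\xi_t$ to $q_t$ equally spaced points on the circle, where $q_t$ is determined by $Z$. Then*

$$
I(X;\hat\chi_1,\dots,\hat\chi_n\mid Z)\le\sum_t\mathbb E\log\min\{q_t,G\}.
$$

*Proof:* Condition on $X$, the phases of the other users and $\phi_{k,1},\dots,\phi_{k,t-1}$. The density of $\phi_{k,t}$ on the circle is then at most $G/2\pi$, so each value of $\hat\chi_t$ has probability at most $G/q_t$. Hence the $t$-th term of the chain rule is at most $\mathbb E\log q_t-\mathbb E\log\max\{1,q_t/G\}$. ∎

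*A description of $U$.* Let $m_t=1+\lfloor\|x_t\|^2/K\rfloor$, and define $\mu_t$ by equality in (5). Then $\sum_t\mathbb E\,m_t\le2n$ and $\sum_t\mathbb E\,\mu_t\le8n$. With $\arg0=0$, put

$$
\chi_{k,t}=\arg x_{k,t}+\phi_{k,t},\qquad \omega_t=\chi_{1,t},\qquad \psi_{k,t}=\chi_{k,t}-\omega_t .
$$

The description $\mathcal D$ consists of the sequence $m$ and, for each $t$:

- the amplitudes $|x_{k,t}|$, rounded down to multiples $\hat r_{k,t}$ of $1/(Q\mu_t)$;
- the rounding $\hat\omega_t$ of $\omega_t$ to $\lceil Q_c\mu_t\rceil$ points;
- the roundings $\hat\psi_{k,t}$ of $\psi_{k,t}$, $k\ge2$, to $\lceil Q\mu_t\rceil$ points.

Set $\hat\psi_{1,t}=0$ and $\hat u_{k,t}=\hat r_{k,t}e^{j(\hat\omega_t+\hat\psi_{k,t})}$, and let $\alpha_t$ be the rounding error $\omega_t-\hat\omega_t$. Then

$$
|u_{k,t}-e^{j\alpha_t}\hat u_{k,t}|\le\frac{1+\pi|x_{k,t}|}{Q\mu_t},\qquad|\alpha_t|\le\frac\pi{Q_c\mu_t}.
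$$

Since $\hat U$ is a function of $\mathcal D$, we may use $P_{\hat U}$ as an auxiliary output law. Proposition 1 and the power constraints give

$$
I(X,\Phi;Y\mid\mathcal D,H)\le\mathbb E\,D(P_U\|P_{\hat U})\le CKn.\tag{7}
$$

*The sum rate.* By (7), $I(X;Y\mid H)\le I(X;\mathcal D)+CKn$. A nonnegative integer variable with mean $\nu$ has entropy at most $1+\log(1+\nu)$. With Jensen's inequality this gives $\mathbb H(m)\le Cn$, and for each $k$,

$$
\mathbb H(\hat r_k\mid m)\le\sum_t\big(\log Q+\mathbb E\log\mu_t+\log(1+\mathbb E|x_{k,t}|)+1\big)\le n(\log Q+C).
$$

Apply Lemma 1 to $\hat\omega$ and then to $\hat\psi_2,\dots,\hat\psi_K$, each time letting $Z$ be the part of $\mathcal D$ already accounted for. By (4),

$$
\begin{aligned}
\frac1nI(X;Y\mid H)&\le K\log Q+\log\min\{Q_c,G\}+(K-1)\log\min\{Q,G\}+CK\\
&\le(K-1)f+f_0+CK.
\end{aligned}\tag{8}
$$

*The individual rates.* Fix $k$, and give the receiver the inputs and phases of all other users. This cannot decrease the bound (2) for $\mathcal A=\{k\}$, because those phases are independent of $X$. Describe user $k$ by $m$, $\hat r_k$ and the roundings of $\chi_{k,t}$ to $\lceil Q\mu_t\rceil$ points. Let $\hat U$ agree with $U$ for the other users, and take $\alpha_t=0$. The expected divergence in (7) is now at most $Cn$. The same entropy bounds and Lemma 1 yield

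$$
R_k\le f+C.\tag{9}
$$

Take $c_0$ at least as large as the constants in (8) and (9). Then every entry of $(R-c_0)^+$ is at most $f$. If all $R_k>c_0$, the sum constraint follows from (8). Otherwise one entry is zero and the sum is at most $(K-1)f$. This proves (a).

### B. Proof of the Inner Bound

Let the inputs be i.i.d. and uniform on the annulus of Proposition 2. Then $U$ has the same law. Use the description $\mathcal D$ with $m_t=1$ and $\mu_t=4$, so that the grids do not depend on $t$ and (7) still holds. Since $X\to U\to Y$ is a Markov chain given $H$,

$$
I(X;Y\mid H)=I(U;Y\mid H)-I(U;Y\mid X,H)\ge I(U;Y\mid H)-\mathbb H(\mathcal D\mid X)-CKn.\tag{10}
$$

The amplitudes are determined by $X$. Consider a phase that is rounded to $q$ points, at a time $t\ge2$. Given $X$, its increment is Gaussian with variance at most $2\sigma_u^2$. Given also its previous rounded value, its index is therefore a known integer plus an integer of mean absolute value at most $C(1+q\sigma_u)$, modulo $q$. Its conditional entropy is at most $\log\min\{q,1+q\sigma_u\}+C$. The terms with $t=1$ contribute $o(n)$. Hence

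$$
\frac1n\mathbb H(\mathcal D\mid X)\le(K-1)\log\frac Q{\min\{Q,G\}}+\log\frac{Q_c}{\min\{Q_c,G\}}+CK+o(1).
$$

Let $\varrho(i)$ be the right-hand side of (2) for $|\mathcal A|=i$. By (10), Proposition 2 and (4), for large $n$,

$$
\varrho(K)\ge(K-1)f+f_0-CK.\tag{11}
$$

For $k\ge2$, the phases $\chi_{k,t}$ are i.i.d. uniform and independent of user 1. Thus $(\hat r_k,\hat\psi_k)_{k\ge2}$ is independent of $(X_1,\phi_1)$, and $I(X_1;\mathcal D)=I(X_1;\hat r_1,\hat\omega)$. By (7), Lemma 1 and (4),

$$
\varrho(K)-\varrho(K-1)=\frac1nI(X_1;Y\mid H)\le f_0+CK .
$$

For $K\ge2$ it follows that $\varrho(K-1)\ge(K-1)(f-C)$. For independent inputs, the set function in (2) is nondecreasing and submodular. By symmetry $\varrho$ is therefore concave, with $\varrho(0)=0$, and so

$$
\varrho(i)\ge i(f-C),\qquad i\le K-1.\tag{12}
$$

Let $R\in\mathcal R$. Applying (11) or (12) to the set $\{k\in\mathcal A:R_k>c_0\}$ shows that $(R-c_0)^+$ satisfies (2) when $c_0$ is a large enough absolute constant.

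For the unknown channel, each mutual information in (2) decreases by at most

$$
I(H;Y\mid X)\le I(H;Y\mid X,\Theta,\Phi)\le MK\log(1+n\rho)=o(n).
$$

This is absorbed by increasing $c_0$ by one and enlarging $n_0$. The proof of Theorem 1 is complete. ∎

## IV. Synchronous, Non-Synchronous and Hybrid Operation

In this section, $C_{\rm sum}$ denotes the upper limit of the sum capacity as $n\to\infty$.

By (3), increasing $L$ has two effects. It can raise $S_c$, which enters only the single term $f_0$. It can also lower $S$, which enters the rate of every user. The next corollary shows that a suitable $L$ obtains the first effect without the second.

**Corollary 1.** *Let $2M-L\ge2K$, $\tau\ge1$ and*

$$
KM\rho/\tau\le L\le KM\rho\,\tau.
$$

*Then, for large $n$, the capacity region is within an absolute constant per user of that of a BS without phase noise.*

*Proof:* The condition says that $1/\tau\le\gamma\le\tau$. Hence $S=M\rho$, $S_c=KS$ and $f_0=f$, so $\mathcal R$ is the cube $[0,f]^K$. Without BS phase noise, $D(P_u\|P_{\hat u})=M\rho\sum_t\|u_t-\hat u_t\|^2$. The proof of (9) therefore applies to that BS with the same $f$. ∎

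### A. Power Scaling

**Corollary 2.** *Fix $K$, $\sigma^2$ and $\sigma_u^2$. Let $M\to\infty$ with $\rho=M^{-p}$ and $L=M^{\ell+o(1)}$, where $p,\ell\in[0,1]$. Put $s=(\min\{1-p,\,2-2p-\ell\})^+$. Then*

$$
\frac{C_{\rm sum}}{\log M}\to\begin{cases}(K-\frac12)s+\frac12\min\{s,\ell\},&\sigma_u^2=0,\\[2pt] Ks/2,&\sigma_u^2>0.\end{cases}
$$

*Proof:* Substitute $\gamma=M^{1-p-\ell+o(1)}$ in (3) and apply Theorem 1. ∎

| Topology | $\sigma_u^2=0$ | $\sigma_u^2>0$ |
|---|---|---|
| S, $\ell=0$ | $(K-\frac12)(1-p)$ | $\frac K2(1-p)$ |
| NS, $\ell=1$ | $K(1-2p)^+$ | $\frac K2(1-2p)^+$ |
| Hybrid, $\ell=1-p$ | $K(1-p)$ | $\frac K2(1-p)$ |

*Table I. The limit of $C_{\rm sum}/\log M$ when $\rho=M^{-p}$.*

Three conclusions follow from Table I.

First, with ideal user oscillators, the NS operation has the larger limit if and only if $p<1/(2K+1)$. With noisy user oscillators it never has the larger limit, and it has the smaller one for every $0<p<1$.

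Second, the $1/\sqrt M$ power law of [9] is a limit of the NS operation itself, for any receiver and even with a known channel. The S operation supports power scaling down to $1/M$.

Third, for $\sigma_u^2=0$ and $0<p<1$, the hybrid topology exceeds both extremes by a multiple of $\log M$. Hybrid topologies were set aside in [1] because their error rates were expected to be intermediate. Their capacity need not be.

### B. Oscillator Quality

**Corollary 3.** *Fix $K$ and $\rho$, and let $\sigma_u^2=0$ and $\sigma^2=\beta\log M$ with $\beta>0$. Then $C_{\rm sum}/\log M$ tends to $K-\frac12+\frac12(1-\beta)^+$ for the NS operation, and to $K-\frac12$ for the S operation.*

*Proof:* In both cases $S=M^{1+o(1)}$. For the NS operation $S_c=M^{1-\beta+o(1)}$, and for the S operation $S_c\le\tau\to0$. ∎

The logarithmic growth allowed in [10] is thus exactly the range in which separate oscillators keep a first-order advantage, with the threshold at $\sigma^2=\log M$. The remaining $2K-1$ real dimensions survive for any $\sigma^2$.

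When the users have phase noise, the advantage of separate oscillators also has an elementary bound with an explicit constant.

**Proposition 3.** *If $\sigma_u^2>0$, then for all $n$, $M$, $L$ and $\rho$, the sum capacity exceeds that of the S operation by at most $\frac12\log(1+K\sigma^2/\sigma_u^2)$.*

*Proof:* Every topology yields a degraded version of the output of a BS without phase noise. That BS is equivalent to the S operation with $\Theta$ revealed. Revealing $\Theta$ increases $I(X;Y\mid H)$ by at most $I(\Theta;Y\mid X,H)$.

For $L=1$, the output depends on $\Theta$ only through the sums $\theta_t+\phi_{k,t}$. Their initial values are uniform and independent of $\Theta$ and of all increments. Their increments give $K$ independent Gaussian observations of each increment of $\theta$. Hence $I(\Theta;Y\mid X,H)\le\frac{n-1}2\log(1+K\sigma^2/\sigma_u^2)$. The same argument applies without conditioning on $H$. ∎

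For oscillators of equal quality, the bound is $\frac12\log(1+K)$ nats for all users together.

## V. Conclusions

The capacity region of the Massive MIMO uplink with Wiener phase noise was determined to within a universal constant per user. The oscillator topology enters through two effective SNRs. Separate oscillators improve the common phase of the users, which is one real dimension. They reduce the array gain of every user once an oscillator collects less than unit SNR per coherence time. A number of oscillators of the order of the total received SNR $KM\rho$, when available and when $\tau\ge1$, removes the effect of BS phase noise up to a constant per user.

We have not evaluated the constant, and the proofs do not aim at a small value. The inner bound assumes long channel coherence, and the model assumes equal received powers and uncorrelated fading. Short coherence blocks and the downlink are not covered.

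## Appendix A: Proof of Proposition 1

Consider one oscillator with phase $\theta_t$, and a deterministic sequence $b_t\in\mathbb C^N$. Let $\Pi_b$ be the law of $(e^{j\theta_t}b_t+w_t)_{t\le n}$ with $w_t\sim\mathcal{CN}(0,I)$. Let $\tilde\Pi_b$ be the same law with $w_t\sim\mathcal{CN}(0,\frac12I)$.

### A. How Well the Phase Can Be Tracked

**Lemma 2.** *Under $\tilde\Pi_b$,*

$$
\mathbb E\big|\mathbb E[e^{j\theta_t}\mid y_1,\dots,y_n]\big|^2\le\min\Big\{1,\ 4\sum_sa^{|t-s|}\|b_s\|^2\Big\}.
$$

*Proof:* The uniform probability measure on the circle satisfies the logarithmic Sobolev inequality $\operatorname{Ent}(g^2)\le2\int(g')^2$ [16]. Equivalently, adding a Gaussian increment of variance $\sigma^2$ contracts the divergence from the uniform law by the factor $a=e^{-\sigma^2}$.

Let $i_t=I(\theta_t;y_1,\dots,y_t)$. The contraction gives $I(\theta_t;y_1,\dots,y_{t-1})\le a\,i_{t-1}$. Comparison with pure noise gives $I(\theta_t;y_t)\le2\|b_t\|^2$. Since $y_t$ is independent of the earlier outputs given $\theta_t$, we obtain $i_t\le a\,i_{t-1}+2\|b_t\|^2$.

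The phase process is reversible, so the same recursion applies to the future outputs. Past and future are independent given $\theta_t$, and hence

$$
I(\theta_t;y_1,\dots,y_n)\le2\sum_sa^{|t-s|}\|b_s\|^2.
$$

By Pinsker's inequality, the squared modulus of the posterior mean of $e^{j\theta_t}$ is at most twice the divergence of the posterior from the uniform law. Taking expectations proves the lemma. ∎

### B. Transport of the Output Law

**Lemma 3.** *For any sequences $b$, $b'$ and $\hat b$,*

$$
D(\Pi_b\|\Pi_{\hat b})\le2\sum_t\|b_t-b'_t\|^2\min\Big\{1,\ 4\sum_sa^{|t-s|}\big(\|b_s\|^2+\|b'_s\|^2\big)\Big\}+D(\tilde\Pi_{b'}\|\tilde\Pi_{\hat b}).
$$

*Proof:* Let $p_\lambda$ be the density of $\tilde\Pi_{(1-\lambda)b+\lambda b'}$. Differentiating the Gaussian mixture gives

$$
\partial_\lambda p_\lambda+\operatorname{div}(p_\lambda v_\lambda)=0,\qquad v_{\lambda,t}(y)=(b'_t-b_t)\,\mathbb E_\lambda[e^{j\theta_t}\mid y].
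$$

The field $v_\lambda$ is bounded. It is also Lipschitz in $y$, because its derivatives are posterior covariances of bounded variables. Its flow therefore carries $p_0$ to $p_\lambda$ [17, Sec. 8.1]. This yields a coupling $Z\sim\tilde\Pi_b$, $Z'\sim\tilde\Pi_{b'}$ with

$$
\mathbb E\|Z-Z'\|^2\le\int_0^1\mathbb E_\lambda\|v_\lambda\|^2\,d\lambda .
$$

By Lemma 2, the right-hand side is at most the sum over $t$ in the statement.

We now use the shifted chain rule of [13]. Let $\hat Z\sim\tilde\Pi_{\hat b}$, and let $W\sim\mathcal{CN}(0,\frac12I)$ be independent of the other variables. By the chain rule and convexity, the divergence of $(Z',Z+W)$ from $(\hat Z,\hat Z+W)$ is at most

$$
D(\tilde\Pi_{b'}\|\tilde\Pi_{\hat b})+2\,\mathbb E\|Z-Z'\|^2.
$$

The second components have laws $\Pi_b$ and $\Pi_{\hat b}$, so data processing completes the proof. ∎

### C. Rotations of the Common Phase

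**Lemma 4.** *If $b'_t=e^{j\alpha_t}\hat b_t$, then*

$$
D(\tilde\Pi_{b'}\|\tilde\Pi_{\hat b})\le C\tau\min\Big\{\sum_t\alpha_t^2,\ \sum_{t,s}\kappa_{ts}\,\alpha_t^2\|\hat b_t\|^2\|\hat b_s\|^2\Big\}.
$$

*Proof:* The two laws are the images of the processes $\theta+\alpha$ and $\theta$ under the same memoryless channel, whose $t$-th component $W_t$ maps $\vartheta$ to $e^{j\vartheta}\hat b_t+w_t$.

*Wrapped Gaussians.* The divergence between a wrapped Gaussian of variance $v$ and its shift by $\delta$ is at most

$$
C\delta^2/(e^v-1).\tag{13}
$$

For $v\le4$, this follows from the value $\delta^2/2v$ on the real line. For $v>4$, the density with respect to the uniform law is $1+2\sum_{i\ge1}e^{-i^2v/2}\cos i\vartheta\ge\frac12$. By Parseval's identity, the $\chi^2$-divergence is then at most $4\delta^2\sum_ii^2e^{-i^2v}$, which gives (13).

Applying (13) to the increments gives $D\le C\tau\sum_t(\alpha_t-\alpha_{t-1})^2$, and hence the first bound.

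*Contraction.* The channel $W_t$ contracts divergence by the factor

$$
\varepsilon_t=\min\{1,e^{16\|\hat b_t\|^2}-1\}\le C\|\hat b_t\|^2.
$$

To see this, let $p$, $q$ and $r$ be input densities, and write

$$
(pW_t-qW_t)(y)=\int(p-q)(\vartheta)\big(W_t(y|\vartheta)-rW_t(y)\big)\,d\vartheta.
$$

The Cauchy–Schwarz inequality and the convexity of $\chi^2$ give

$$
\int\frac{(pW_t-qW_t)^2}{rW_t}\le\sup_{\vartheta,\vartheta'}\chi^2\big(W_t(\cdot|\vartheta)\,\|\,W_t(\cdot|\vartheta')\big)\int\frac{(p-q)^2}r .
$$

The supremum is at most $e^{16\|\hat b_t\|^2}-1$. The claim follows from the identity

$$
D(p\|q)=\int_0^1(1-\lambda)\int\frac{(p-q)^2}{\lambda p+(1-\lambda)q}\,d\lambda .
$$

*Comparison with erasures.* We follow [15]. Let $Z$ collect the coordinates other than $t$, and let $D_V$ denote the divergence between the two laws of a variable $V$. The chain rule and the contraction give

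$$
D_{Z,y_t}\le(1-\varepsilon_t)D_Z+\varepsilon_tD_{Z,\vartheta_t}.
$$

Apply this to each coordinate in turn. The output divergence is then at most the expected divergence between $\theta+\alpha$ and $\theta$ restricted to a random set, which contains each $t$ independently with probability $\varepsilon_t$.

The first phase in this set is uniform under both laws. Two times $s<t$ are consecutive in the set with probability at most $\varepsilon_s\varepsilon_t$. By (13), they then contribute at most

$$
\frac{C(\alpha_t-\alpha_s)^2}{e^{(t-s)\sigma^2}-1}\le C\tau\kappa_{ts}(\alpha_t^2+\alpha_s^2).
$$

Summing over $s<t$ gives the second bound. ∎

### D. Averaging over the Channel

The groups are i.i.d. given the input. Hence $D(P_u\|P_{\hat u})=L\,\mathbb E\,D(\Pi_b\|\Pi_{\hat b})$, where $b_t=\sqrt\rho H_1u_t$ and $\hat b_t=\sqrt\rho H_1\hat u_t$. Take $b'_t=e^{j\alpha_t}\hat b_t$ and $\delta_t=u_t-e^{j\alpha_t}\hat u_t$.

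For fixed vectors $v$ and $v'$ we have $\mathbb E\|H_1v\|^2=N\|v\|^2$ and $\mathbb E\|H_1v\|^2\|H_1v'\|^2\le2N^2\|v\|^2\|v'\|^2$. The first term of Lemma 3 therefore contributes at most

$$
CM\rho\sum_t\|\delta_t\|^2\min\{1,\gamma(1+\tau)\mu_t\}\le CS\sum_t\mu_t\|\delta_t\|^2.
$$

By Lemma 4, the second term contributes at most

$$
CL\tau\min\{1,\gamma^2(1+\tau)\}\sum_t\mu_t^2\alpha_t^2.
$$

There are three cases.

- If $\gamma\ge1$ and $\tau\le\gamma$, then $S_c=L\tau$, and (6) follows.
- If $\gamma<1$ and $\tau<1$, then $S_c=L\gamma^2\tau$, and (6) follows.
- Otherwise $\tau\ge1$ and $\tau>\gamma$, so $S_c=L\min\{\gamma,\gamma^2\tau\}\ge KS/2$. Apply the bounds above with all $\alpha_t$ replaced by zero, and use $\|u_t-\hat u_t\|^2\le2\|\delta_t\|^2+2Km_t\alpha_t^2$. This gives (6). ∎

## Appendix B: Proof of Proposition 2

Throughout, $K/2\le\|u_t\|^2\le K$. Put $N'=N-\frac12$, $K'=K-\frac12$, $M'=LN'=M-L/2$ and $\eta_0=\min\{1,\gamma\}$. We use the following consequence of Gaussian hypercontractivity [18, Ch. 5]: every polynomial $P$ of degree at most four in Gaussian variables satisfies

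$$
\mathbb E|P|^2\le C(\mathbb E|P|)^2.\tag{14}
$$

Write $u_t=e^{j\omega_t}v_t$ with $\omega_t=\arg u_{1,t}$, which is uniform and independent of $v_t$. Let $y_t$ collect the outputs of all groups at time $t$. We have $I(U;Y\mid H)=\sum_tI_t$, where $I_t=I(u_t;Y\mid u_1,\dots,u_{t-1},H)$. Since the inputs are independent, for $t\ge2$,

$$
I_t\ge I(v_t;y_t\mid H)+I(\omega_t;y_{t-1},y_t\mid v_t,u_{t-1},H).\tag{15}
$$

Subsections A and B bound these two terms when $\gamma\ge1$ or $\tau<1$. Subsection C bounds $I_t$ directly when $\gamma<1\le\tau$.

### A. Amplitudes and Relative Phases

For two input vectors $u$ and $u'$, let $d=\min_\vartheta\|u-e^{j\vartheta}u'\|$. Let $\mathsf B(u,u')$ be the Bhattacharyya coefficient $\int\sqrt{pp'}$ of the two corresponding laws of $(H_1,y_{1,t})$.

**Lemma 5.** $\mathsf B(u,u')\le(1+c\rho\eta_0d^2)^{-N'}$.

*Proof:* Fix $H_1$, and put

$$
b=\sqrt\rho H_1u,\qquad b'=\sqrt\rho H_1u',\qquad A=bb^H-b'b'^H,\qquad B=\|b\|^2+\|b'\|^2.
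$$

The law of $V=y_{1,t}^HAy_{1,t}$ does not depend on the oscillator phase. For $|s|\,\|A\|\le\frac12$,

$$
\begin{aligned}
\log\mathbb E_be^{sV}&=s\,b^HA(I-sA)^{-1}b-\log\det(I-sA)\\
&\le s(b^HAb+\operatorname{tr}A)+s^2(2\|Ab\|^2+\|A\|_F^2).
\end{aligned}
$$

By the Cauchy–Schwarz inequality, the coefficient given $H_1$ is at most $(\mathbb E_be^{-sV}\,\mathbb E_{b'}e^{sV})^{1/2}$. Using $b^HAb-b'^HAb'=\|A\|_F^2$ and taking $s=1/(4+4B)$, we obtain

$$
\mathsf B(u,u')\le\mathbb E\,e^{-\Xi},\qquad \Xi=\frac{\|A\|_F^2}{16(1+B)}.
$$

Let $\Delta^2=\min_\vartheta\|b-e^{j\vartheta}b'\|^2=B-2|b^Hb'|$. Then

$$
\|A\|_F^2=\|b\|^4+\|b'\|^4-2|b^Hb'|^2\ge\tfrac12\Delta^2B.\tag{16}
$$

Put $x=\rho\eta_0d^2$.

*Small separation.* For a Hermitian matrix $F$, $\mathbb E\|H_1FH_1^H\|_F^2=N^2\|F\|_F^2+N(\operatorname{tr}F)^2$. Applying (16) to $u$ and $u'$ therefore gives $\mathbb E\|A\|_F^2\ge\gamma N\rho d^2/2$. Also $\mathbb EB\le2\gamma$. By (14) and the Paley–Zygmund and Markov inequalities, with probability at least $c$ we have both $\|A\|_F^2\ge\gamma N\rho d^2/4$ and $B\le C\gamma$. On this event $\Xi\ge cNx$. Hence

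$$
\mathsf B(u,u')\le1-c\min\{1,Nx\}.\tag{17}
$$

*Large separation.* Suppose that $\gamma\ge1$. By (16) and $\Delta^2\le B$, we have $\Xi\ge(\Delta^2-1)/32$. Integrating over the angles within $1/\sqrt{1+B}$ of the minimizing one gives

$$
e^{-\Xi}\le C\sqrt{1+B}\int_{-\pi}^{\pi}e^{-\|b-e^{j\vartheta}b'\|^2/32}\,d\vartheta .
$$

For fixed $\vartheta$, the exponential has mean $(1+\rho\|u-e^{j\vartheta}u'\|^2/32)^{-N}$. Tilting the law of $H_1$ by this exponential leaves it centered Gaussian and reduces its covariance. The tilted mean of $\sqrt{1+B}$ is thus at most $\sqrt{1+2\gamma}$.

Measure $\vartheta$ from the angle that attains $d$. Then

$$
\|u-e^{j\vartheta}u'\|^2=d^2+2|u^Hu'|(1-\cos\vartheta)\ge\frac{d^2}2+\frac{K\vartheta^2}{2\pi^2}.
$$

Since $\int_{\mathbb R}(1+z^2)^{-N}dz\le\pi/\sqrt N$, it follows that

$$
\mathsf B(u,u')\le C\sqrt{\frac{1+2\gamma}{\gamma}}\,(1+c_1x)^{-N'}\le C_1(1+c_1x)^{-N'},\tag{18}
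$$

where $c_1=1/64$ and $C_1$ is absolute.

*Combination.* Choose an absolute $\Lambda\ge2$ with $1+c_1\Lambda/4\ge C_1^2$. If $Nx\le\Lambda$, the lemma follows from (17).

If $Nx>\Lambda$, then $\gamma\ge1$, since $d^2\le2K$ gives $Nx\le2\gamma\eta_0$. Let $c_2=\min\{c_1/2,1/\Lambda\}$. The ratio $(1+c_1x)/(1+c_2x)$ increases with $x$, so

$$
\Big(\frac{1+c_1x}{1+c_2x}\Big)^{N'}\ge\Big(1+\frac{c_1\Lambda}{4N}\Big)^{N/2}\ge C_1 .
$$

Then (18) gives the lemma with $c=c_2$. ∎

The law of $y_t$ does not depend on $\omega_t$, and mutual information is at least the cutoff rate [20]. With independent $u$ and $u'$, and $\zeta=c\rho\eta_0$,

$$
I(v_t;y_t\mid H)\ge-\log\mathbb E\,\mathsf B(u,u')^L\ge-\log\mathbb E(1+\zeta d^2)^{-M'}.
$$

For fixed $u$, the set $\{d\le r\}$ is covered by $\lceil\pi\sqrt K/r\rceil$ balls of radius $2r$ in $\mathbb C^K$. Each has probability at most $(8er^2/K)^K$. Hence $\Pr\{d^2\le z\}\le(Cz/K)^{K'}$ for all $z>0$, and

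$$
\mathbb E(1+\zeta d^2)^{-M'}\le\Big(\frac C{\zeta K}\Big)^{K'}\frac{\Gamma(K'+1)\,\Gamma(M'-K')}{\Gamma(M')}\le\Big(\frac C{\zeta M'}\Big)^{K'}.
$$

The hypothesis $2M-L\ge2K$ enters here, as $M'-K'\ge\frac12$. The last step uses $\Gamma(K'+1)\le(CK)^{K'}$ and

$$
\log\frac{\Gamma(M')}{\Gamma(M'-K')}\ge\int_{M'-K'}^{M'}(\log z-2)\,dz\ge K'(\log M'-3),
$$

which follows from $(\log\Gamma)'(z)\ge\log z-1/z$.

If $\gamma\ge1$ or $\tau<1$, then $\eta_0\ge\eta/2$, and so $\zeta M'\ge cS$. Since mutual information is nonnegative,

$$
I(v_t;y_t\mid H)\ge(2K-1)\log Q-CK.\tag{19}
$$

### B. The Common Phase

Let $g(r)=\mathbb E\cos\arg(r+w)$, with $w\sim\mathcal{CN}(0,1)$. We first show that

$$
g(r)^{-2}\le1+C/r^2.\tag{20}
$$

For $r\ge\pi$, the inequality $|\arg(r+w)|\le\pi|w|/r$ gives $1-g(r)\le\pi^2/(2r^2)\le\frac12$. For $r<\pi$, a change of measure gives $g(r)=e^{-r^2}\mathbb E[\cos(\arg w)\sinh(2r\operatorname{Re}w)]\ge cr$. Both cases imply (20).

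Condition on $(H,v_t,u_{t-1})$, and put $b_l=\sqrt\rho H_lv_t$ and $b_l^-=\sqrt\rho H_lu_{t-1}$. Let $z_l$ be the product $(b_l^Hy_{l,t})\big((b_l^-)^Hy_{l,t-1}\big)^*$, normalized to unit modulus. Given $\omega_t$, the $z_l$ are independent, with means $e_le^{j\omega_t}$ and variances $1-e_l^2$, where

$$
e_l=e^{-\sigma^2/2}g(\|b_l\|)\,g(\|b_l^-\|).
$$

Their best linear unbiased combination estimates $e^{j\omega_t}$ with variance $1/J$, where $J=\sum_lJ_l$ and $J_l=e_l^2/(1-e_l^2)$. The angular error is at most $\pi$ times the Euclidean error. By the Gaussian bound on entropy and the inequality of arithmetic and geometric means, the second term in (15) is at least

$$
\tfrac12\mathbb E\log J-C\ge\tfrac12\log L+\tfrac12\mathbb E\log J_1-C.
$$

Write $\min\{\|b_1\|^2,\|b_1^-\|^2\}=\gamma\beta_1$. By (20) and $e^{\sigma^2}=1+1/\tau$,

$$
\frac1{J_1}\le C\max\{1,\beta_1^{-2}\}\Big[\frac1\tau+\Big(1+\frac1\tau\Big)\Big(\frac1\gamma+\frac1{\gamma^2}\Big)\Big].
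$$

If $\gamma\ge1$ or $\tau<1$, the bracket is at most $5/\min\{\tau,\gamma,\gamma^2\tau\}=5L/S_c$. Each of the two squared norms is a Gamma variable with shape $N$ and mean at least $\gamma/2$. Hence $\Pr\{\beta_1\le z\}\le Cz$ uniformly in $N$, and $\mathbb E\log\max\{1,1/\beta_1\}\le C$. Using nonnegativity once more,

$$
I(\omega_t;y_{t-1},y_t\mid v_t,u_{t-1},H)\ge\log Q_c-C.\tag{21}
$$

Equations (15), (19) and (21) prove the proposition when $\gamma\ge1$ or $\tau<1$.

### C. Weak Signals and Slow Phase Noise

Let $\gamma<1\le\tau$ and $T=\lfloor\min\{\tau,1/\gamma\}\rfloor$. Then $T\ge1$, $\eta/4\le\gamma T\le1$ and $T\sigma^2\le1$. For $t>T$, condition on $u_1,\dots,u_t$. Put $b_{l,s}=\sqrt\rho H_lu_s$, and use the $T$ preceding symbols as a phase reference:

$$
z_l=\sum_{i=1}^Tb_{l,t-i}^Hy_{l,t-i},\qquad \bar v=\frac1L\sum_lz_l^*H_l^Hy_{l,t}.
$$

For a fixed vector $u$, $\mathbb E[\|H_lu\|^2H_l^HH_l]=N^2\|u\|^2I+Nuu^H$. Hence $\mathbb E\bar v=Fu_t$, where

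$$
F=\sqrt\rho\sum_{i=1}^Te^{-i\sigma^2/2}\,\mathbb E\big[\|b_{l,t-i}\|^2H_l^HH_l\big]\succeq c\sqrt\rho\,N\gamma T\,I .
$$

The matrix $F$ depends only on the past inputs.

Let $E_l=\sum_{i=1}^T\|b_{l,t-i}\|^2$, whose mean is at most $\gamma T\le1$. Averaging first over the noise and then using (14),

$$
\mathbb E\|z_l^*H_l^Hy_{l,t}\|^2\le\mathbb E\big[(E_l^2+E_l)\big(\rho\|H_l^HH_lu_t\|^2+\|H_l\|_F^2\big)\big]\le C\gamma TNK .
$$

Here the second factor has mean $\rho N(N+K)\|u_t\|^2+NK\le3NK$. The $L$ summands of $\bar v$ are i.i.d., so

$$
\mathbb E\|F^{-1}\bar v-u_t\|^2\le\frac{C\gamma TNK}{L\rho N^2\gamma^2T^2}\le\frac{CK}S .
$$

Since $h(u_t)=K\log(\pi/2)$, the Gaussian bound on entropy gives $I_t\ge K\log S-CK$. Together with $I_t\ge0$ and $Q_c\le\sqrt K\,Q$, this yields

$$
I_t\ge(2K-1)\log Q+\log Q_c-CK .
$$

The first $T$ terms do not affect the limit as $n\to\infty$. ∎
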